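\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\poly}{poly}

\title{The Size of Composable Coresets for Determinant Maximization\\ under Arbitrary Matroid Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

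\begin{document}
\maketitle

\begin{abstract}
We determine how large a \emph{composable coreset} for \emph{determinant maximization} must be when the constraint is an arbitrary matroid. For vectors in $\R^d$ and a matroid of rank $k$, let $\ell=\min\{k,d\}$. Mahabadi and Vuong gave coresets with approximation factor $\ell^{O(\ell)}$, of polynomial size for partition matroids and of size $(k\ell)^k$ for laminar matroids.

For every matroid, given by an independence oracle, we construct a composable coreset with approximation factor $\ell^{O(\ell)}$ and size $2^{O(\sqrt{\ell}\log^2k)}$. Conversely, we show that size $2^{\Omega(\sqrt\ell)}$ is necessary for any finite approximation factor. Thus, for $k\le\poly(d)$, the optimal size is $2^{\tilde\Theta(\sqrt\ell)}$, which is neither polynomial nor exponential. The lower bound also holds for the memory of randomized one-pass streaming algorithms. In addition, we show that size $O(kd)$ suffices for regular matroids, whereas binary matroids already require superpolynomial size.
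\end{abstract}

\section{Introduction}
Determinant maximization asks for a subset of a collection of vectors that spans as much volume as possible. It is a standard model of diversity in data summarization, and in statistics it is known as D-optimal design.

The input consists of vectors $v_1,\dots,v_n\in\R^d$ and a solution size $k$. Throughout, $\ell:=\min\{k,d\}$. The value of a set $S\subseteq[n]$ of size $k$ is
\[
\mu(S):=\sum_{W\in\binom S\ell}\vol(W)^2,
\]
where $\vol(W)$ is the $|W|$-dimensional volume of the parallelepiped spanned by $(v_e)_{e\in W}$. For $k\le d$ this is the squared volume of $S$. For $k\ge d$ it equals $\det(\sum_{e\in S}v_ev_e^\top)$, by the Cauchy--Binet formula.

\medskip\noindent\textbf{Matroid constraints.}
In the constrained problem, $S$ must be a basis of a given matroid of rank $k$ \cite{NS16,MNST20}. Offline, general matroids are now known to be about as tractable as a cardinality constraint. Approximation factors of $\ell^{O(\ell)}$ were obtained in \cite{BLPST22,BLPS22}. For $k\ge d$ they were recently improved to $\ee^{O(d)}$, first for partition matroids \cite{SV26,BX26} and then for all matroids \cite{BLSX26,Lad26}.

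\medskip\noindent\textbf{Composable coresets.}
When the data is spread over many machines, one would like each machine to keep a small subset of its own elements, chosen without communication, so that the union of these subsets contains a good solution for the whole input. Such subsets are called composable coresets \cite{IMMM14}; see Section~\ref{sec:coreset}. They are a basic tool in the design of distributed and streaming algorithms.

\medskip\noindent\textbf{Prior work.}
Under a cardinality constraint with $k\le d$, there are coresets of size $\tilde O(k)$ with approximation factor $k^{O(k)}$ \cite{IMOR20,MIOR19}. Mahabadi and Vuong \cite{MV22} studied the constrained problem. They obtained the factor $\ell^{2\ell}$ with size $O(k\ell)$ for partition matroids, and with size $(k\ell)^k$ for laminar matroids. Their constructions follow the partition or laminar family that defines the matroid. This leaves the question of whether the generality of the offline theory carries over: \emph{does every matroid admit a small composable coreset, and how small can it be?}

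A related line of work concerns kernels for matroid intersection with a linear objective. Huang and Ward \cite{HW23} gave representative sets of size exponential in $k$ for arbitrary matroids. Huang, Kakimura, Kobayashi and Terao \cite{HKKT26} obtained polynomial or quasi-polynomial size when all but one of the matroids are partition, graphic, cographic, transversal or laminar. In our problem the second matroid is the linear matroid of the vectors, which need not belong to any of these classes. We must also preserve volume, and not only independence.

\subsection{Our Results}
We answer the question above. For $k\le\poly(d)$, our upper and lower bounds agree up to a factor $O(\log^2\ell)$ in the exponent. Table~\ref{tab} lists the bounds. We assume $k\ge2$ throughout.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|c|}
\hline
constraint & size & approximation & source\\
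\hline
partition & $O(k\ell)$ & $\ell^{2\ell}$ & \cite{MV22}\\
laminar & $(k\ell)^k$ & $\ell^{2\ell}$ & \cite{MV22}\\
\hline
any matroid & $2^{O(\sqrt\ell\log^2k)}$ & $\ell^{O(\ell)}$ & Theorem~\ref{thm:upper}\\
regular & $k(d+1)$ & $(2kd)^{2\ell}$ & Proposition~\ref{prop:regular}\\
\hline
general matroids (lower bound) & $2^{\Omega(\sqrt\ell)}$ & any finite factor & Theorem~\ref{thm:lower}\\
binary matroids (lower bound) & $2^{\Omega((\log\ell/\log\log\ell)^2)}$ & any finite factor & Theorem~\ref{thm:lower}\\
\hline
\end{tabular}
\caption{Composable coresets for matroids of rank $k$ in dimension $d$, where $\ell=\min\{k,d\}$.}\label{tab}
\end{table}

\noindent\textbf{Algorithms.}
Our main construction needs only an independence oracle. Running times count oracle calls, real arithmetic operations (including square roots) and random samples.

\begin{theorem}\label{thm:upper}
Determinant maximization in $\R^d$ under any matroid of rank $k$ has an $O(\ell)^{7\ell}$-composable coreset of size at most
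\[
\min\Big\{\,2^{O(\sqrt\ell\,\log^2k)},\ \binom{k+2\ell}{2\ell}\Big\}.
\]
For rational vectors, a randomized algorithm computes the coreset of a data set with probability at least $1-2^{-k}$, in time $2^{O(\sqrt\ell\log^2k)}$ times a polynomial in the input length.
\end{theorem}

A factor of the form $\ell^{\Theta(\ell)}$ cannot be avoided at this size, already for a cardinality constraint with $k=d$. There, coresets of size $d^\beta$ with $\beta=o(d/\log^2d)$ lose a factor $(d/\beta)^{d(1-o(1))}$ \cite{IMOR20}.

In Section~\ref{sec:regular} we also give a short construction of size $k(d+1)$ for regular matroids. This class includes spanning tree constraints.

\paragraph{Lower bounds.}
The square root in Theorem~\ref{thm:upper} is the correct exponent, however weak an approximation one accepts.

\begin{theorem}\label{thm:lower}
Let $\ell=\min\{k,d\}$ exceed an absolute constant, and let $\alpha\ge1$ be arbitrary. There are a matroid of rank $k$ and vectors in $\Z^d$ for which the following hold with $N=2^{\Omega(\sqrt\ell)}$.
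\begin{enumerate}
\item Every $\alpha$-composable coreset has size at least $N$.
\item Every one-pass streaming algorithm that reads a subset of the ground set, and with probability at least $2/3$ approximates its optimal value or solution within a factor $\alpha$, uses $\Omega(N)$ bits of memory.
\end{enumerate}
Both statements hold for an explicit binary matroid with $N=2^{\Omega((\log\ell/\log\log\ell)^2)}$. The implied constants do not depend on $\alpha$.
\end{theorem}

These bounds are unconditional. They hold even if the matroid and all the vectors are known in advance. Our results do not determine the dependence on $k$ when $k$ is far larger than $d$. In particular, we do not know whether size $f(d)\cdot k^{O(1)}$ is possible.

\paragraph{Application.}
Running the offline algorithms of \cite{BLPST22,BLPS22} on the union of the coresets gives a one-round distributed $\ell^{O(\ell)}$-approximation for every matroid. For $k\le\poly(d)$, each machine sends $2^{\tilde O(\sqrt\ell)}$ elements. The proof of Theorem~\ref{thm:lower} shows that messages of $2^{\Omega(\sqrt\ell)}$ bits are needed, whether or not they consist of input elements.

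\subsection{Overview of the Techniques}
An element $e$ of a basis $S$ can be exchanged for precisely the elements outside the flat $H=\cl(S-e)$. It therefore suffices to find a single set $U\subseteq V$ such that, for \emph{every} flat $H$, the set $U\setminus H$ is a geometric summary of $V\setminus H$. The core task is the following. For an unknown flat $H$, direction $x$ and element $e\in V\setminus H$, the set $U$ must contain some $f\notin H$ that is \emph{long} in direction $x$, meaning that $|\ip{v_f}{x}|$ is not much smaller than $|\ip{v_e}{x}|$.

\medskip\noindent\textbf{Halving the rank.}
Any long element that we select is either outside $H$, and then we are done, or inside $H$, and then it can be contracted. Making this progress one element at a time gives size exponential in $\ell$ (Section~\ref{sec:branch}). The new idea is to contract half of the rank at once.

After a rescaling in the style of Forster \cite{For02} and of Cohen et al.\ \cite{CLMMPS15}, many vectors have correlation $\Omega(1/\sqrt d)$ with $x$. We then intersect about $\sqrt d\log k$ random halfspaces, as in Rothvo\ss's proof \cite{Rot14} of Lovett's bound for the log-rank problem \cite{Lov16}. With probability $2^{-O(\sqrt d\log k)}$, the resulting cone is large and almost all of its elements are long, so we can sample $k/2$ long elements together. If the sample is independent, contracting it halves the rank. If it is dependent, it typically exposes a flat of less than half the rank that holds a noticeable part of the data. We peel off this flat and handle it recursively. In both cases the rank halves, so the recursion has depth $O(\log k)$.

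\medskip\noindent\textbf{Lower bounds.}
An element $e$ cannot be discarded if all other elements are covered by a linear hyperplane and a flat, both of which avoid $e$. We choose the vectors and the hyperplanes first, and fit a matroid to them afterwards. Our main lemma here says that this can be done with rank $3s$ whenever the point--hyperplane \emph{non-incidence} graph contains no $K_{s,s}$. We then show that $2^{\Omega(\sqrt d)}$ random points and hyperplanes from the even half of the Boolean cube have this property with $s=d/4$.

\section{Preliminaries}
We write $S+e$ and $S-e$ for $S\cup\{e\}$ and $S\setminus\{e\}$. For a set $W$ of elements, $\spn W$ is the linear span of its vectors, and $\vol(\emptyset)=1$. The Euclidean distance from a vector $v$ to a linear subspace $L$ is $\dist(v,L)$. Thus $\vol(W+e)=\vol(W)\dist(v_e,\spn W)$ for $e\notin W$.

\subsection{Matroids}
An integer-valued function $\rk$ on the subsets of a finite set is the rank function of a matroid if it is monotone and submodular, and $0\le\rk(X)\le|X|$. The closure of $X$ is $\cl(X)=\{e:\rk(X+e)=\rk(X)\}$, and a \emph{flat} is a set equal to its closure. The symbols $\rk$ and $\cl$ always refer to the constraint matroid $\M$, which need not be related to the vectors. If $S$ is a basis and $e\in S$, then $S-e+f$ is a basis exactly when $f\notin\cl(S-e)$.

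A matroid is \emph{binary} if it is representable over $\mathbb F_2$. It is \emph{regular} if it is represented by a totally unimodular real matrix.

\subsection{Composable Coresets}\label{sec:coreset}
For $V\subseteq[n]$, let $\OPT(V)$ be the largest value $\mu(S)$ of a basis $S\subseteq V$ of $\M$, and let it be $0$ if there is no such basis. A map $c$ with $c(V)\subseteq V$ is an \emph{$\alpha$-composable coreset} if, for every collection of data sets $V_i\subseteq[n]$,
\[
\alpha\cdot\OPT\Big(\bigcup_ic(V_i)\Big)\ge\OPT\Big(\bigcup_iV_i\Big).
\]
Its size is $\max_V|c(V)|$.

\subsection{Local Optima}
\begin{definition}
Let $X$ be a set of elements, $r=\min\{\ell,\dim\spn X\}$ and $\alpha\ge1$. A set $B\subseteq X$ of size $r$ with $\vol(B)>0$ is an \emph{$\alpha$-local optimum} of $X$ if
\[
\dist(v_e,\spn(B-b))\le\alpha\dist(v_b,\spn(B-b))\qquad\text{for all }b\in B,\ e\in X.
\]
\end{definition}

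The next lemma is a version of the theorem of \cite{MIOR19} that local optima preserve directional heights. We include a proof of the form that we need.

\begin{lemma}\label{lem:local}
Let $B$ be an $\alpha$-local optimum of $X$. For every $e\in X$ and every subspace $L$ with $\dim L<\ell$,
\[
\dist(v_e,L)\le2\alpha\sum_{b\in B}\dist(v_b,L).
\]
\end{lemma}
\begin{proof}
Write $v_e=\sum_bc_bv_b+w$ with $w\perp\spn B$, and put $h_b=\dist(v_b,\spn(B-b))$. Local optimality says that $c_b^2h_b^2+\|w\|^2\le\alpha^2h_b^2$. Hence $|c_b|\le\alpha$ and $\|w\|\le\alpha h_b$ for every $b$. It remains to show that $\|w\|\le\alpha\sum_b\dist(v_b,L)$.

If $|B|<\ell$, then $w=0$. Otherwise $\spn B$ contains a unit vector $z\perp L$. Expand $z=\sum_b\ip{z}{v_b}v_b^*$ in the dual basis of $\spn B$, for which $\|v_b^*\|=1/h_b$. This gives $1\le\sum_b\dist(v_b,L)/h_b$. Multiplying by $\|w\|$ finishes the proof.
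\end{proof}

\subsection{Standard Tools}
\begin{fact}[\cite{CM09}]\label{fact:greedy}
Choose $r$ elements of $X$ greedily, each as far as possible from the span of the earlier ones. Their volume is at least $1/r!$ times the largest volume of $r$ elements of $X$.
\end{fact}

\begin{fact}[{\cite[Theorem 4.6.1]{Ver18}}]\label{fact:jl}
Let $G$ be an $m\times d$ matrix of independent uniform signs, where $m\ge C(k+\log(2/\varepsilon))$ for an absolute constant $C$. Fix a subspace of dimension at most $k$. With probability at least $1-\varepsilon$, all of its vectors satisfy $\frac12\sqrt m\|v\|\le\|Gv\|\le\frac32\sqrt m\|v\|$.
\end{fact}

\begin{fact}[{Small-set expansion, \cite[Section 9.5]{OD14}}]\label{fact:sse}
If $f:\{\pm1\}^m\to\{0,1\}$ has mean $a$, then $\sum_S\tau^{|S|}\hat f(S)^2\le a^{2/(1+\tau)}$ for all $\tau\in[0,1]$.
\end{fact}

\begin{fact}[Indexing, \cite{KNR99}]\label{fact:index}
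Suppose that Alice holds $X\subseteq[N]$ and sends one message to Bob, who holds $e\in[N]$. If Bob decides whether $e\in X$ with probability at least $2/3$, then the message has $\Omega(N)$ bits in the worst case.
\end{fact}

\section{Flat-Tolerant Spanners and the Branching Coreset}\label{sec:branch}
We begin with a condition on a single data set that implies composability. For $k\ge d$, it says that $U$ remains a spectral spanner of $V$, in the sense of \cite{IMOR20}, after any flat is deleted.

\begin{definition}[Flat-tolerant spanner]\label{def:spanner}
A set $U\subseteq V$ is a \emph{flat-tolerant $\gamma$-spanner} of $V$, where $\gamma\ge1$, if for every flat $H$ and every $e\in V\setminus H$ there is a probability distribution $\pi$ on $U\setminus H$ such that
\[
\dist(v_e,L)^2\le\gamma^2\,\E_{f\sim\pi}\dist(v_f,L)^2\qquad\text{for all subspaces $L$ with }\dim L<\ell.
\]
\end{definition}

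By composing the distributions, a flat-tolerant $\gamma'$-spanner of a flat-tolerant $\gamma$-spanner of $V$ is a flat-tolerant $\gamma\gamma'$-spanner of $V$. The next proof uses the reweighted objective of \cite{MV22}, which makes the exponent of the loss $2\ell$ and not $2k$.

\begin{lemma}\label{lem:compose}
If $c(V)$ is a flat-tolerant $\gamma$-spanner of $V$ for every $V$, then $c$ is a $\gamma^{2\ell}$-composable coreset.
\end{lemma}
\begin{proof}
Let $U=\bigcup_ic(V_i)$ and $\tilde\mu(S)=\sum_{W\in\binom S\ell}\gamma^{2|W\cap U|}\vol(W)^2$, so that $\mu\le\tilde\mu\le\gamma^{2\ell}\mu$. Take a basis $S\subseteq\bigcup_iV_i$ and an element $e\in S\setminus U$, say $e\in V_i$. Let $\pi$ be the distribution on $c(V_i)\setminus H$ given by Definition~\ref{def:spanner} for $H=\cl(S-e)$. For each $f$ in its support, $S-e+f$ is a basis, and
\[
\tilde\mu(S-e+f)=\tilde\mu(S-e)+\sum_{W\in\binom{S-e}{\ell-1}}\gamma^{2|W\cap U|}\vol(W)^2\cdot\gamma^2\dist(v_f,\spn W)^2.
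\]
The same formula gives $\tilde\mu(S)$ when $\gamma^2\dist(v_f,\spn W)^2$ is replaced by $\dist(v_e,\spn W)^2$. So $\E_{f\sim\pi}\tilde\mu(S-e+f)\ge\tilde\mu(S)$, and some exchange does not decrease $\tilde\mu$. After at most $k$ exchanges we reach a basis $S'\subseteq U$ with $\mu(S)\le\tilde\mu(S')\le\gamma^{2\ell}\mu(S')$.
\end{proof}

\begin{lemma}\label{lem:criterion}
Let $U\subseteq V$. Suppose that, for every flat $H\not\supseteq V$, the set $U\setminus H$ is nonempty and contains an $\alpha$-local optimum of $V\setminus H$. Then $U$ is a flat-tolerant $2\alpha\ell$-spanner of $V$.
\end{lemma}
\begin{proof}
Let $\pi$ be uniform on the local optimum, and apply Lemma~\ref{lem:local} and the Cauchy--Schwarz inequality. If the local optimum is empty, then all vectors in $V\setminus H$ are zero, and any distribution on $U\setminus H$ works.
\end{proof}

\subsection{The Algorithm}
Our first construction runs local search on $V\setminus H$ while guessing $H$. Branching on whether a chosen element is blocked, and contracting it if so, is in the spirit of \cite{HW23}. The construction is economical because the search needs only $2\ell$ adaptive steps.

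\begin{proposition}[Branching coreset]\label{prop:branch}
Every set $V$ has a flat-tolerant $2\ell^2$-spanner of size at most $n_0:=\binom{k+2\ell}{2\ell}$. It can be computed deterministically in time $n_0\cdot\poly(|V|,d)$.
\end{proposition}
\begin{proof}
Let $X\subseteq V$ be nonempty. A \emph{query} specifies a total order on $V$ and returns the first element of $X$. We claim that $2\ell$ adaptive queries suffice to find an $\ell$-local optimum of $X$.

First use at most $\ell$ queries to choose $B$ greedily, stopping early if the largest distance is zero. If $B$ is empty, we are done. Otherwise, repeatedly query the element $e$ that maximizes
\[
\max_{b\in B}\frac{\dist(v_e,\spn(B-b))}{\dist(v_b,\spn(B-b))}.
\]
Perform the corresponding swap if this ratio exceeds $\ell$, and stop if it does not. Each swap multiplies $\vol(B)$ by more than $\ell$. By Fact~\ref{fact:greedy} and $\ell!\le\ell^{\ell-1}$, there are at most $\ell-1$ swaps. This proves the claim.

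We simulate this procedure for $X=V\setminus H$ without knowing the flat $H$. Maintain an independent set $J$, initially empty. To answer a query, take the first element $f$ of $V\setminus\cl(J)$, add it to $U$, and follow two branches.
\begin{itemize}
\item Guess $f\in H$: add $f$ to $J$ and repeat the query.
\item Guess $f\notin H$: return $f$ as the answer.
\end{itemize}
A branch ends when the procedure stops, when $2\ell$ answers have been given, or when $V\subseteq\cl(J)$.

Fix a flat $H\not\supseteq V$. On the branch where all guesses are correct, we always have $\cl(J)\subseteq H$, so all answers are correct. Hence $U$ satisfies the hypothesis of Lemma~\ref{lem:criterion} with $\alpha=\ell$. An element is added to $U$ only after $a<k$ guesses of the first kind and $b<2\ell$ of the second kind. Therefore $|U|\le\sum_{a<k,\,b<2\ell}\binom{a+b}{a}=n_0-1$.
\end{proof}

\section{Subexponential Coresets for General Matroids}\label{sec:general}
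The main step towards Theorem~\ref{thm:upper} is the following statement about a single flat and a single direction. We denote the dimension by $m$, because for $k<d$ we will apply it after a projection.

\begin{proposition}\label{prop:direction}
Let $V$ be a set of $n$ elements of a matroid of rank $k$, with vectors in $\R^m$. A randomized algorithm outputs a set $U\subseteq V$ of size
\[
\exp\Big(O\big(\log k\cdot(\sqrt m\log(km)+\log\log(3n))\big)\Big)
\]
with the following property. Fix a flat $H$, an element $e\in V\setminus H$ and a vector $x$ with $\ip{v_e}{x}\ne0$. With probability at least $1/2$, some $f\in U\setminus H$ satisfies
\begin{equation}\label{eq:long}
|\ip{v_f}{x}|\ge\frac{|\ip{v_e}{x}|}{\sqrt{32m}}.
\end{equation}
For rational vectors, the running time is the size bound times a polynomial in the input length.
\end{proposition}

We put $\rho:=1/\sqrt{8m}$, so that the factor in \eqref{eq:long} is $\rho/2$.

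\subsection{Rescaling and Random Cones}
Normalizing all vectors to unit length would lose the information needed for \eqref{eq:long}. We instead shorten at most half of them, using the leverage score reweighting of \cite{CLMMPS15}.

\begin{lemma}\label{lem:scale}
Let $X$ be a nonempty set of elements with nonzero vectors in $\R^m$. There are sets $I\subseteq Y\subseteq X$ with $|Y|\ge|X|/m$ and $|I|\ge|Y|/2$, and unit vectors $(u_f)_{f\in Y}$ in $\R^{m+1}$, with the following property. For all $e\in I$ and all $x$ with $\ip{v_e}{x}\ne0$, there is a unit vector $y$ such that
\begin{enumerate}
\item[(a)] at least $|Y|/(16m)$ elements $f\in Y$ have $\ip{u_f}{y}\ge\rho$;
\item[(b)] every $f\in Y$ has $|\ip{v_f}{x}|\ge|\ip{u_f}{y}|\cdot|\ip{v_e}{x}|$.
\end{enumerate}
For rational vectors, $I$, $Y$ and the $u_f$ can be computed in polynomial time.
\end{lemma}
\begin{proof}
Repeatedly remove from $X$ a maximal linearly independent subset. The spans of the removed sets form a decreasing chain, so at most $m$ different spans occur. Hence there are removed sets $B_1,\dots,B_t$ with a common span $P$ whose union $Y$ has size at least $|X|/m$. Let $p=\dim P$, so $|Y|=pt$. We work inside $P$, replacing $x$ by its orthogonal projection.

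For weights $w_f\in(0,1]$, put $\Sigma=\sum_{f\in Y}w_fv_fv_f^\top$ and $\sigma_f=w_fv_f^\top\Sigma^{-1}v_f$. Note that $\sum_f\sigma_f=p$. Start with all weights equal to $1$. As long as some $\sigma_f$ exceeds $4/t$, halve $w_f$.

This process terminates. Indeed, a step multiplies $\det\Sigma$ by $1-\sigma_f/2\le\ee^{-2/t}$. On the other hand, $\det\Sigma\ge\vol(B_j)^2\prod_{f\in B_j}w_f$ for every $j$. Let $D_0$ be the initial determinant, and let $D$ be the geometric mean of the numbers $\vol(B_j)^2$. After $s$ steps,
\[
D_0\,\ee^{-2s/t}\ge\det\Sigma\ge D\,2^{-s/t}.
\]
So $s\le t\ln(D_0/D)$, which is polynomial in the input length for rational vectors.

Halving $w_f$ decreases $\sigma_f$ by at most a factor $2$, and it decreases no other score. Thus, at the end, every $f$ with $w_f<1$ has $\sigma_f>2/t$. There are at most $pt/2$ such elements, so $I:=\{f:w_f=1\}$ has size at least $|Y|/2$.

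Factor $\Sigma=RR^\top$ and let $u_f'=\sqrt{tw_f/4}\,R^{-1}v_f$. Then $\|u_f'\|^2=t\sigma_f/4\le1$. Append one coordinate to $u_f'$ to obtain a unit vector $u_f$. Given $e$ and $x$, let $y=(R^\top x/\|R^\top x\|,\,0)$ and $\kappa=2\|R^\top x\|/\sqrt t$. Then
\[
\ip{u_f}{y}=\frac{\sqrt{w_f}\,\ip{v_f}{x}}{\kappa},
\qquad
\frac1{|Y|}\sum_{f\in Y}\ip{u_f}{y}^2=\frac1{4p}\ge\frac1{4m}.
\]
Since $w_e=1$, the first identity gives $|\ip{v_e}{x}|\le\kappa$. Together with $w_f\le1$, it then gives (b). In the second identity all terms are at most $1$, so at least a $1/(8m)$ fraction of them are at least $1/(8m)=\rho^2$. Replacing $y$ by $-y$ if necessary gives (a).
\end{proof}

Let $q$ be the least integer with $(1+\rho/(2\pi))^q\ge16m(4k+1)$, and let $\delta=4^{-q}/2$. Then $q=O(\sqrt m\log(km))$. A \emph{random cone} is a set
\[
C=\{f\in Y:\ip{g_i}{u_f}>0\text{ for }i=1,\dots,q\},
\]
where $g_1,\dots,g_q$ are independent standard Gaussian vectors. The next lemma adapts the argument of \cite{Rot14}.

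\begin{lemma}\label{lem:cone}
Let the unit vector $y$ satisfy Lemma~\ref{lem:scale}(a), and let $Y_0=\{f\in Y:\ip{u_f}{y}<\rho/2\}$. With probability at least $\delta$, a random cone satisfies
\[
|C|\ge\delta|Y|\qquad\text{and}\qquad|C\cap Y_0|\le|C|/(4k).
\]
\end{lemma}
\begin{proof}
For unit vectors $u$ and $y$, a standard Gaussian vector has positive inner product with both with probability $\psi(\ip uy)/4$, where $\psi(z)=1+\frac2\pi\arcsin z$. The function $\psi$ is nonnegative and increasing. Moreover $1\le\psi(\rho/2)\le2$ and $\psi(\rho)-\psi(\rho/2)\ge\rho/\pi$, so $\psi(\rho)/\psi(\rho/2)\ge1+\rho/(2\pi)$. Define
\[
Z=\mathbf 1[\ip{g_i}{y}>0\text{ for all }i]\cdot\frac{|C|-4k|C\cap Y_0|}{|Y|}.
\]
By the choice of $q$,
\[
\E Z\ge4^{-q}\Big(\frac{\psi(\rho)^q}{16m}-4k\,\psi(\rho/2)^q\Big)\ge4^{-q}=2\delta.
\]
Since $Z\le1$, we have $Z\ge\delta$ with probability at least $\delta$. This event implies both inequalities.
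\end{proof}

\subsection{The Algorithm}
Let $\theta=\delta/(4k)$ and $Q=\lceil(m/\theta)\ln(3n)\rceil$.

\begin{definition}[Rank-halving coreset]\label{def:halve}
The procedure $\mathrm{Halve}(X,J,r)$ takes sets $X,J\subseteq V$ with $\rk(X\cup J)-\rk(J)\le r$, and adds elements to a global set $U$. If $r=0$, it does nothing. Otherwise it sets $t=\lceil r/2\rceil$ and repeats the following \emph{round} until $X$ is empty.
\begin{enumerate}
\item Apply Lemma~\ref{lem:scale} to $X$, obtaining $I$, $Y$ and $(u_f)$.
\item Perform $Q^2$ independent \emph{trials}. In a trial, draw a random cone $C$, and discard the trial if $C$ is empty. Otherwise draw $f_1,\dots,f_t$ independently and uniformly from $C$, and add them to $U$. The \emph{flats of the trial} are
\[
F_j=\cl(J\cup\{f_1,\dots,f_j\}),\qquad0\le j<t.
\]
Call $F_j$ \emph{heavy} if $|F_j\cap Y|\ge\theta|Y|$.
\item \emph{(Peel.)} If some trial has a heavy flat, choose one such flat $F$. Call $\mathrm{Halve}(X\cap F,J,\lfloor r/2\rfloor)$, and replace $X$ by $X\setminus F$.
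\item \emph{(Contract.)} Otherwise, for every trial in which $f_{j+1}\notin F_j$ for all $j<t$, call
\[
\mathrm{Halve}(I,\ J\cup\{f_1,\dots,f_t\},\ \lfloor r/2\rfloor).
\]
Then replace $X$ by $X\setminus I$.
\end{enumerate}
The algorithm removes the elements with zero vectors from $V$ and calls $\mathrm{Halve}(V,\emptyset,k)$.
\end{definition}

The recursive calls satisfy the rank condition. In step 3 the relative rank is at most $t-1\le\lfloor r/2\rfloor$. In step 4 it is at most $r-t=\lfloor r/2\rfloor$.

\begin{proof}[Proof of the size bound in Proposition~\ref{prop:direction}]
Every round removes at least a $\theta/m$ fraction of $X$, so a call has at most $Q$ rounds. It therefore adds at most $kQ^3$ elements itself, and makes at most $Q^3$ recursive calls. There are $\lfloor\log_2k\rfloor+1$ levels with $r\ge1$, and $Q\ge k$. So both $|U|$ and the total number of trials are $Q^{O(\log k)}$. Finally, $\log Q=O(\sqrt m\log(km)+\log\log(3n))$. The bound on the running time follows as well.
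\end{proof}

\begin{proof}[Proof of the guarantee in Proposition~\ref{prop:direction}]
Fix $H$, $e$ and $x$. Call an element \emph{long} if it satisfies \eqref{eq:long}. Say that a call $\mathrm{Halve}(X,J,r)$ is \emph{live} if $e\in X$ and $J\subseteq H$. The initial call is live. Every live call has $r\ge1$, since $e\notin\cl(J)$. We show that, with high probability, a live call either adds a long element outside $H$ or makes another live call.

Consider a round of a live call in which $e\in I$, and condition on everything before its trials. Say that a trial is \emph{good} if it is not discarded, all of $f_1,\dots,f_t$ are long, and $f_{j+1}\notin F_j$ whenever $F_j$ is not heavy. Take $y$ from Lemma~\ref{lem:scale}, and suppose that the cone satisfies the conclusion of Lemma~\ref{lem:cone}. By Lemma~\ref{lem:scale}(b), every element of $Y\setminus Y_0$ is long. So each sample fails to be long with probability at most $1/(4k)$. Given $f_1,\dots,f_j$ such that $F_j$ is not heavy, the next sample lies in $F_j$ with probability at most $\theta|Y|/|C|\le1/(4k)$. Since $t\le k$, each trial is good with probability at least $\delta/2$.

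We have $\delta Q\ge4k$. Hence the round has no good trial with probability at most $\ee^{-\delta Q^2/2}\le\ee^{-2kQ}$. By a union bound, except with probability $Q\ee^{-2kQ}$, every round of this call in which $e\in I$ has a good trial. Assume this, and consider the round in which $e$ is removed from $X$.
\begin{itemize}
\item If $e$ is removed in step 3, then the recursive call made there is live.
\item If $e$ is removed in step 4, then $e\in I$ and no flat of the round is heavy. A good trial therefore consists of long elements, and it triggers a recursive call. Either one of these elements lies outside $H$, or this call is live.
\end{itemize}
Follow one live call on each level; each uses fresh randomness. There are at most $k$ levels with $r\ge1$, and no call with $r=0$ is live. So $U\setminus H$ contains a long element except with probability $kQ\ee^{-2kQ}\le1/2$.
\end{proof}

\subsection{From Directions to Determinants}
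To pass from one direction to all subspaces, we show that finitely many tests suffice. Their number does not depend on $d$.

\begin{lemma}\label{lem:tests}
Let $U\subseteq V$ with $\rk(U)=\rk(V)$, and let $\alpha\ge1$. Suppose that, for every flat $H\not\supseteq V$ and every $W\subseteq V$ with $|W|<\ell$,
\begin{equation}\label{eq:test}
\max_{e\in V\setminus H}\dist(v_e,\spn W)\le\alpha\max_{f\in U\setminus H}\dist(v_f,\spn W).
\end{equation}
Then $U$ is a flat-tolerant $2\alpha\ell$-spanner of $V$.
\end{lemma}
\begin{proof}
Fix $H\not\supseteq V$. The rank condition implies that $U\setminus H$ is nonempty. Let $r=\min\{\ell,\dim\spn(V\setminus H)\}$. We have $\dim\spn(U\setminus H)\ge r$, since otherwise \eqref{eq:test} fails for a maximal linearly independent subset $W$ of $U\setminus H$. Let $B$ be an $r$-subset of $U\setminus H$ of maximum volume. For $W=B-b$, the maximum on the right of \eqref{eq:test} is attained at $b$. So $B$ is an $\alpha$-local optimum of $V\setminus H$, and Lemma~\ref{lem:criterion} applies.
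\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
If the data set has more than $n_0=\binom{k+2\ell}{2\ell}$ elements, replace it by its branching coreset from Proposition~\ref{prop:branch}. In that case this step takes polynomial time. Call the resulting set $V$, and let $n=|V|\le n_0\le(3k)^{2\ell}$.

Consider the following experiment. If $k\ge d$, let $m=d$ and let $G$ be the identity. If $k<d$, let $G$ be the random matrix of Fact~\ref{fact:jl} with $\varepsilon=1/(2n)$. In this case $n\le\binom{3k}{2k}\le8^k$, so we can take $m=O(k)$. In both cases $m=O(\ell)$. Now run the algorithm of Proposition~\ref{prop:direction} on the vectors $(Gv_f)_{f\in V}$.

Fix a test $(H,W)$ as in Lemma~\ref{lem:tests}, and put $L=\spn W$. Let $e$ attain the maximum on the left of \eqref{eq:test}, which we may assume to be positive. We claim that, with probability at least $1/2$, there is a number $\beta>0$ such that
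\[
\beta\dist(v_f,L)\le\dist(Gv_f,GL)\le3\beta\dist(v_f,L)\qquad\text{for all }f\in V.
\]
This is trivial for $k\ge d$. For $k<d$, apply Fact~\ref{fact:jl} to the $n$ subspaces $\spn(W+f)$. Given such a $G$, let $x$ be the unit vector along the component of $Gv_e$ orthogonal to $GL$. With probability at least $1/2$, the output contains an element $f\notin H$ with
\[
3\beta\dist(v_f,L)\ge|\ip{Gv_f}{x}|\ge\frac{|\ip{Gv_e}{x}|}{\sqrt{32m}}\ge\frac{\beta\dist(v_e,L)}{\sqrt{32m}}.
\]
So the experiment passes the test with $\alpha=3\sqrt{32m}$, with probability at least $1/4$.

A test depends on $H$ only through $H\cap V$, which is determined by a maximal independent subset of $H\cap V$. Hence there are at most $(n+1)^{2k}$ different tests. Let $U$ be the union of the outputs of $O(k\log(n+1))$ independent experiments, together with a maximal independent subset of $V$. With probability at least $1-2^{-k}$, it passes all tests. By Lemma~\ref{lem:tests}, it is then a flat-tolerant spanner of the original data set with
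\[
\gamma=2\ell^2\cdot2\alpha\ell=O(\ell^{7/2}).
\]
Fixing any successful outcome for each data set defines a map $c$. By Lemma~\ref{lem:compose}, it is an $O(\ell)^{7\ell}$-composable coreset.

Clearly $|U|\le n_0$. Since $\log(km)$ and $\log\log(3n)$ are both $O(\log k)$, Proposition~\ref{prop:direction} also gives $|U|\le2^{O(\sqrt\ell\log^2k)}$ and the stated running time.
\end{proof}

\section{Regular Matroids}\label{sec:regular}
Linear algebra over a representation of the matroid is a standard way to construct representative sets \cite{Mar09}. For regular matroids it also controls magnitudes, when combined with the barycentric spanners of \cite{AK08}.

\begin{proposition}\label{prop:regular}
Determinant maximization under a regular matroid of rank $k$ has a $(2kd)^{2\ell}$-composable coreset of size $k(d+1)$. Given a totally unimodular representation, it can be computed in polynomial time.
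\end{proposition}
\begin{proof}
Let $a_f\in\R^k$ be the columns of a totally unimodular representation. Choose $B\subseteq V$ with $|B|\le kd$ such that, for each $e\in V$,
\[
v_ea_e^\top=\sum_{f\in B}c_f\,v_fa_f^\top\qquad\text{for some coefficients with }|c_f|\le2.
\]
By Cramer's rule, a maximum-volume basis among the matrices $v_fa_f^\top$, $f\in V$, has this property. Such a set can be found in polynomial time \cite{AK08}. Let $U$ be the union of $B$ and a maximal independent subset of $V$.

Given a flat $H$ and $e\in V\setminus H$, choose a basis $J+e$ of $\M$ with $|J|=k-1$ and $H\subseteq\cl(J)$. The linear functional $a\mapsto\det[(a_j)_{j\in J},a]$ takes the value $0$ at $a_f$ for $f\in\cl(J)$, and the value $\pm1$ at all other columns. Applying it to the displayed identity gives $v_e=\sum_{f\in B'}\pm c_fv_f$, where $B'=B\setminus\cl(J)\subseteq U\setminus H$. So the uniform distribution on $B'$ satisfies Definition~\ref{def:spanner} with $\gamma=2kd$. If $B'$ is empty, then $v_e=0$ and any element of the nonempty set $U\setminus H$ serves. Now apply Lemma~\ref{lem:compose}.
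\end{proof}

\section{Lower Bounds}\label{sec:lower}
We prove Theorem~\ref{thm:lower} by constructing data sets in which every element is indispensable.

\begin{definition}[Hard family]\label{def:hard}
A \emph{hard family of order $\ell$} consists of a set $E$, a matroid on $E$ of rank at most $\ell$, and vectors $p_e,y_e\in\Z^\ell$ for $e\in E$, such that every $e\in E$ satisfies
\[
\ip{p_e}{y_e}\ne0\quad\text{and}\quad e\notin\cl(A_e),\qquad\text{where }A_e:=\{f\in E-e:\ip{p_f}{y_e}\ne0\}.
\]
\end{definition}
Padding the vectors with zeros turns a hard family into one of any larger order.

\begin{lemma}\label{lem:reduction}
Suppose that there is a hard family of order $\ell=\min\{k,d\}\ge2$ with $|E|=N$. Then, for every $\alpha\ge1$, statements 1 and 2 of Theorem~\ref{thm:lower} hold for some instance of rank $k$ in dimension $d$. If the matroid of the family is binary, then so is the matroid of the instance.
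\end{lemma}
\begin{proof}
Add temporary coloops so that the rank becomes $\ell$. Since $e\notin\cl(A_e)$, there is a basis $J_e+e$ with $|J_e|=\ell-1$ and $A_e\subseteq\cl(J_e)$. For each $e\in E$, add a new set $T_e$ that consists of one parallel copy of each element of $J_e$. Delete the temporary coloops; the rank stays $\ell$. Finally, add a set $Z$ of $k-\ell$ coloops. The resulting matroid has rank $k$, and all these operations preserve being binary.

We place all vectors in $\Z^\ell\subseteq\Z^d$. An element $e\in E$ gets the vector $p_e$, and the elements of $Z$ get the zero vector. The elements of $T_e$ get $\ell-1$ linearly independent integer vectors orthogonal to $y_e$, each multiplied by a large integer $\Lambda$. Every basis contains $Z$, and its value is the squared determinant of its other $\ell$ vectors.

Fix $e\in E$. Since $\ip{p_e}{y_e}\ne0$, the basis $Z\cup T_e\cup\{e\}$ has value at least $\Lambda^{2(\ell-1)}$. Now let $S\subseteq(E-e)\cup T_e\cup Z$ be a basis.
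\begin{itemize}
\item Suppose that $T_e\subseteq S$. The one element $f$ of $S\cap E$ lies outside $\cl(T_e)$, and hence outside $A_e$. Thus all vectors of $S$ are orthogonal to $y_e$, and $\mu(S)=0$.
\item Suppose that $T_e\not\subseteq S$. Then $\mu(S)\le K\Lambda^{2(\ell-2)}$, for a number $K$ that does not depend on $\Lambda$, $e$ or $S$.
\end{itemize}
Choose $\Lambda$ with $\Lambda^2>\alpha^2K$. Applying the definition of a composable coreset to the two data sets $E$ and $T_e\cup Z$ shows that $e\in c(E)$. This holds for every $e$, so $c(E)=E$.

For the second statement, Alice runs the streaming algorithm on her set $X\subseteq E$ and sends its memory to Bob, who continues the stream with $T_e\cup Z$. The optimum is at least $\Lambda^{2(\ell-1)}$ if $e\in X$, and less than $\Lambda^{2(\ell-1)}/\alpha^2$ otherwise. So Bob learns whether $e\in X$, and Fact~\ref{fact:index} applies.
\end{proof}

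\subsection{Fitting a Matroid to a Set System}
The following lemma builds the constraint. Its rank formula has the same shape as the formula for the rank of a matroid in terms of its cyclic flats \cite{BdM08}.

\begin{lemma}\label{lem:matroid}
Let $E$ be a finite set, let $s\ge1$ be an integer, and let $A_e\subseteq E-e$ for each $e\in E$. For $T\subseteq E$, put $A(T)=\bigcap_{e\in T}A_e$, with $A(\emptyset)=E$. Suppose that $|A(T)|<s$ whenever $|T|\ge s$. Then there is a matroid on $E$ of rank at most $3s$ in which $e\notin\cl(A_e)$ for all $e\in E$.
\end{lemma}
\begin{proof}
Define
\[
r_T(X)=3s-|T|+|X\setminus A(T)|,\qquad\rk(X)=\min\Big\{|X|,\ \min_{|T|\le s}r_T(X)\Big\}.
\]
The function $\rk$ is integer-valued and monotone, and $0\le\rk(X)\le\min\{|X|,3s\}$. The key observation is that
\begin{equation}\label{eq:double}
\rk(X)\le r_T(X)\qquad\text{whenever }|T|\le2s.
\end{equation}
Indeed, if $s<|T|\le2s$, then $|A(T)|<s\le3s-|T|$, and therefore $|X|\le r_T(X)$.

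We check that $\rk(X)+\rk(Y)\ge\rk(X\cup Y)+\rk(X\cap Y)$. This is clear if $\rk(X)=|X|$ and $\rk(Y)=|Y|$. If $\rk(X)=|X|$ and $\rk(Y)=r_T(Y)$ with $|T|\le s$, it follows from $r_T(X\cup Y)\le r_T(Y)+|X\setminus Y|$ and $\rk(X\cap Y)\le|X\cap Y|$. Up to symmetry, the remaining case is $\rk(X)=r_T(X)$ and $\rk(Y)=r_{T'}(Y)$ with $|T|,|T'|\le s$. For any sets $A$ and $A'$, checking each element separately shows that
\[
|X\setminus A|+|Y\setminus A'|\ge|(X\cup Y)\setminus(A\cup A')|+|(X\cap Y)\setminus(A\cap A')|.
\]
We have $A(T)\cup A(T')\subseteq A(T\cap T')$ and $A(T)\cap A(T')=A(T\cup T')$. Hence
\[
r_T(X)+r_{T'}(Y)\ge r_{T\cap T'}(X\cup Y)+r_{T\cup T'}(X\cap Y)\ge\rk(X\cup Y)+\rk(X\cap Y),
\]
where the last step uses \eqref{eq:double}. So $\rk$ is the rank function of a matroid.

It remains to show that $\rk(A_e)<\rk(A_e+e)$. This is clear if $\rk(A_e+e)=|A_e|+1$. Otherwise $\rk(A_e+e)=r_T(A_e+e)$ for some $T$ with $|T|\le s$. If $e\in T$, then $e\notin A(T)$, so $r_T(A_e)=r_T(A_e+e)-1$. If $e\notin T$, we use $A_e\setminus A(T+e)=A_e\setminus A(T)$ and \eqref{eq:double} to get
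\[
\rk(A_e)\le r_{T+e}(A_e)=r_T(A_e)-1<r_T(A_e+e).\qedhere
\]
\end{proof}

\subsection{The Vectors}
Let $m$ be a sufficiently large multiple of $4$, and set
\[
\Gamma=\Big\{x\in\{\pm1\}^m:\prod_ix_i=1\Big\},\qquad\lambda=\frac{\sqrt m}{20},\qquad\varepsilon=2\ee^{-\lambda}.
\]
We first show that any two large subsets of $\Gamma$ contain many orthogonal pairs. This is a statement of Frankl--R\"odl type \cite{FR87}. The proof follows the hypercontractive method that Klartag and Regev \cite{KR11} used on the sphere.

\begin{lemma}\label{lem:mixing}
If $X,Y\subseteq\Gamma$ both have size at least $\varepsilon|\Gamma|$, then at least a $1/(2\sqrt m)$ fraction of the pairs in $X\times Y$ are orthogonal.
\end{lemma}
\begin{proof}
Let $f$ and $g$ be the indicator functions of $X$ and $Y$ on the whole cube, and let $a,b\ge\ee^{-\lambda}$ be their means. The indicator function of $\sum_iz_i=0$ has, on each set of size $j$, the Fourier coefficient
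\[
\eta_j=\frac1{2\pi}\int_0^{2\pi}(\mathrm i\sin\phi)^j(\cos\phi)^{m-j}\,d\phi
=\begin{cases}(-1)^{j/2}\dfrac{(j-1)!!\,(m-j-1)!!}{m!!}&\text{if $j$ is even},\\[2mm]0&\text{if $j$ is odd}.\end{cases}
\]
In particular, $\eta_0=2^{-m}\binom m{m/2}\ge1/(2\sqrt m)$, and $\eta_{m-j}=\eta_j$ because $4$ divides $m$. For even $j$ with $2\le j\le m/2$,
\[
\frac{|\eta_j|}{\eta_0}=\prod_{i=1}^{j/2}\frac{2i-1}{m-j+2i-1}\le\Big(\frac jm\Big)^{j/2}.
\]
Since $f$ and $g$ are supported on $\Gamma$, their Fourier coefficients do not change when a set is replaced by its complement. Put $\omega_j=\frac1{ab}\sum_{|S|=j}|\hat f(S)\hat g(S)|$. The fraction of orthogonal pairs in $X\times Y$ is
\begin{equation}\label{eq:fourier}
\frac1{ab}\sum_S\eta_{|S|}\hat f(S)\hat g(S)\ \ge\ 2\eta_0\Big(1-\sum_{\substack{2\le j\le m/2\\ j\text{ even}}}(j/m)^{j/2}\,\omega_j\Big).
\end{equation}

For $j\le\lambda$, Fact~\ref{fact:sse} with $\tau=j/\lambda$ gives
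\[
\sum_{|S|=j}\hat f(S)^2\le\tau^{-j}a^{2-2\tau}\le a^2(\ee^2\lambda/j)^j,
\]
and similarly for $g$. By the Cauchy--Schwarz inequality, $\omega_j\le(\ee^2\lambda/j)^j$. These indices therefore contribute at most $\sum_{j=2,4,\dots}(\ee^2/20)^j<1/4$ to the last sum in \eqref{eq:fourier}.

For the other indices, Parseval's identity gives $\sum_j\omega_j\le1/\sqrt{ab}\le\ee^\lambda$. The function $j\mapsto j\ln(j/m)$ is convex, so the indices in $(\lambda,m/2]$ contribute at most
\[
\ee^\lambda\max\{(\lambda/m)^{\lambda/2},\,2^{-m/4}\},
\]
which is below $1/4$ for large $m$. Thus the right side of \eqref{eq:fourier} is at least $\eta_0$.
\end{proof}

\begin{lemma}\label{lem:family}
There is a hard family of order $m$ and size $2^{\Omega(\sqrt m)}$.
\end{lemma}
\begin{proof}
Let $s=m/4$ and $N=\lfloor\varepsilon^{-1/4}/2\rfloor=2^{\Omega(\sqrt m)}$. Draw $p_1,\dots,p_N,y_1,\dots,y_N$ independently and uniformly from $\Gamma$. We bound the probability that $\ip{p_i}{y_j}\ne0$ for all $i,j\le s$.

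Let $Y_i$ be the set of vectors in $\Gamma$ that are orthogonal to none of $p_1,\dots,p_i$. Call step $i$ \emph{weak} if $|Y_{i-1}|\ge\varepsilon|\Gamma|$ and $p_i$ is orthogonal to less than a $1/(2\sqrt m)$ fraction of $Y_{i-1}$. Given the earlier steps, a step is weak with probability at most $\varepsilon$. Otherwise the set of weak choices and the set $Y_{i-1}$ would contradict Lemma~\ref{lem:mixing}.

Suppose that $|Y_s|\ge\varepsilon|\Gamma|$. Then each step that is not weak multiplies $|Y_i|$ by at most $1-1/(2\sqrt m)$. There can be at most $2\sqrt m\,\lambda=m/10$ such steps, so at least $s/2$ steps are weak. This has probability at most $2^s\varepsilon^{s/2}$. If instead $|Y_s|<\varepsilon|\Gamma|$, then $y_1,\dots,y_s$ all lie in $Y_s$ with probability at most $\varepsilon^s$. The probability in question is therefore at most $2^{s+1}\varepsilon^{s/2}$.

By symmetry and a union bound, the matrix $(\ip{p_i}{y_j})$ has an $s\times s$ submatrix without zeros with probability at most
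\[
N^{2s}\,2^{s+1}\varepsilon^{s/2}\le2^{1-s}.
\]
Each diagonal entry is zero with probability $2\eta_0=o(1)$. So, by Markov's inequality, there is an outcome with no such submatrix in which $E=\{e:\ip{p_e}{y_e}\ne0\}$ has at least $N/2$ elements. The sets $A_e$ of Definition~\ref{def:hard} then satisfy the hypothesis of Lemma~\ref{lem:matroid}. That lemma supplies the required matroid, of rank at most $3s\le m$.
\end{proof}

\subsection{Binary Matroids}
We do not claim that the matroid above is representable. For binary matroids we use the two-field polynomial construction of Frankl and Wilson \cite{FW81} and Alon \cite{Alo98}.

\begin{lemma}\label{lem:binary}
For every power of two $q$, there is a hard family of order $(3q)^q$ and size $2^{q^2}$ whose matroid is binary.
\end{lemma}
\begin{proof}
Let $E=\{0,1\}^{q^2}$. For $f\in E$, let $p_f$ list the values at $f$ of all multilinear monomials of degree at most $q$. There are at most $(3q)^q$ of them. The matroid is represented by the vectors $p_f$ modulo $2$.

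Fix $e\in E$, and let $\Delta(f)$ be the Hamming distance from $f$ to $e$. Consider
\[
Q_e(f)=\prod_{j=1}^q(\Delta(f)-jq),\qquad
P_e(f)=\binom{\Delta(f)+q-1}{q-1}=\sum_{j<q}\binom{q-1}{j}\binom{\Delta(f)}{j}.
\]
On $E$, both agree with multilinear integer polynomials of degree at most $q$. For $P_e$ this holds because $\binom{\Delta(f)}j$ is the $j$th elementary symmetric polynomial in the indicators $\mathbf 1[f_i\ne e_i]$. Let $y_e$ be the coefficient vector of $Q_e$. Then $\ip{p_e}{y_e}=Q_e(e)\ne0$, and $q$ does not divide $\Delta(f)$ for any $f\in A_e$. By Lucas's theorem, $P_e(f)$ is odd exactly when $q$ divides $\Delta(f)$. So $P_e$ defines an $\mathbb F_2$-linear functional that vanishes at $p_f$ for all $f\in A_e$, but not at $p_e$. Hence $e\notin\cl(A_e)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Apply Lemma~\ref{lem:reduction} to the family of Lemma~\ref{lem:family} with $m=4\lfloor\ell/4\rfloor$. For binary matroids, use Lemma~\ref{lem:binary} with the largest power of two $q$ such that $(3q)^q\le\ell$. This choice satisfies $q=\Theta(\log\ell/\log\log\ell)$.
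\end{proof}

\end{document}
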